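\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[left=3.5cm,right=3.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Kum}{\mathscr{S}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}

\title{Quadratic Twists and Roots of Binary Quartic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a squarefree integer $D\neq1$. Paterson proved that $E(\QQ)$ and $E_D(\QQ)$ generate $E(\QQ(\sqrt D))$ for all but a proportion $O((23/24)^{\omega(D)})$ of elliptic curves $E/\QQ$. We give a short proof: almost every exception produces an irreducible integral binary quartic form with a root modulo each prime dividing $D$, and such forms are rare. The argument also lowers $23/24$ to $5/8+o(1)$.

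We then give a shorter proof of Paterson's formula for the average size of the intersection of the $2$-Selmer groups of finitely many quadratic twists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a squarefree integer $D\neq1$ and put $K=\QQ(\sqrt D)$. An elliptic curve over $\QQ$ and its quadratic twist,
\[E=E_{A,B}:y^2=x^3+Ax+B,\qquad E_D:Dy^2=x^3+Ax+B,\]
become isomorphic over $K$ through $\varphi_D:E_D\to E$, $(x,y)\mapsto(x,y\sqrt D)$. The rational points of both curves therefore contribute to $E(K)$.

\subsection{Mordell--Weil Groups}
The following question was raised by Paterson \cite{Pat}.

\begin{ques}
As $E$ varies, how frequently does the homomorphism
\[\eta_{E,D}:E_D(\QQ)\times E(\QQ)\to E(K),\qquad (P,Q)\mapsto\varphi_D(P)+Q\]
fail to be bijective?
\end{ques}

Let $\cE$ consist of the curves $E_{A,B}$ with $A,B\in\ZZ$ and $4A^3+27B^2\neq0$ such that no prime $p$ has both $p^4\mid A$ and $p^6\mid B$. Let $\cE(X)$ consist of those whose height $H(E)=\max\{4|A|^3,27B^2\}$ is at most $X$. Writing $\omega(D)$ for the number of primes dividing $D$, set
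\[\rho(D):=\prod_{p\mid D}\frac58\Bigl(1+\frac1p\Bigr)\ \leq\ \Bigl(\frac{15}{16}\Bigr)^{\omega(D)}\ \leq\ \Bigl(\frac{23}{24}\Bigr)^{\omega(D)}.\]
The main result of \cite{Pat} is the next theorem with $(23/24)^{\omega(D)}$ in place of $\rho(D)$.

\begin{theorem}[Theorem \ref{thm:bounds}]\label{thm:introMW}
There is an absolute constant $C$ such that, for every squarefree $D\neq1$,
\[\limsup_{X\to\infty}\frac{\#\{E\in\cE(X):\eta_{E,D}\text{ is not an isomorphism}\}}{\#\cE(X)}\leq C\rho(D).\]
\end{theorem}

\begin{rem}
Earlier, Morgan and Paterson \cite[Theorem 1.7]{MP} treated the quadratic twists of one curve with full rational $2$-torsion. In that family, once $2$-torsion is factored out, the exceptions have density zero.
\end{rem}

\subsection{Intersections of Selmer Groups}
Since $\varphi_D$ does not move points with $y=0$, it identifies $E_D[2]$ with $E[2]$ as Galois modules. The $2$-Selmer groups of all the twists thus lie in $H^1(\QQ,E[2])$. As in \cite{Pat}, Theorem \ref{thm:introMW} comes from a statement about their intersections.

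\begin{theorem}[Theorem \ref{thm:bounds}]\label{thm:introSel}
With the same constant $C$, for every squarefree $D\neq1$,
\[\limsup_{X\to\infty}\frac{\#\{E\in\cE(X):\Sel_2(E/\QQ)\cap\Sel_2(E_D/\QQ)\neq0\}}{\#\cE(X)}\leq C\rho(D).\]
\end{theorem}

Paterson deduces his bounds from the exact formula below. We do not need it for that purpose, but we reprove it too.

\begin{theorem}[Theorem \ref{thm:average}]\label{thm:introAvg}
For every nonempty finite set $S$ of squarefree integers,
\[\lim_{X\to\infty}\frac1{\#\cE(X)}\sum_{E\in\cE(X)}\#\bigcap_{D\in S}\Sel_2(E_D/\QQ)=1+2\prod_v\delta_{S,v}>1.\]
Here $v$ runs over the places of $\QQ$, and $\delta_{S,v}$ is the local density of Definition \ref{def:delta}.
\end{theorem}

\subsection{Comparison of the Proofs}
The only earlier proof of these results that we know is that of \cite{Pat}. It first identifies the intersection with a corestriction Selmer group, using local Tate duality. It then organises these groups into a `Selmer bundle', and finds their average size with the sieve and the mass formula of Bhargava--Shankar \cite{BS}. The bounds follow on evaluating the local densities, by means of norm indices computed in \cite{PatMQ} from Tate's algorithm.

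Our proof of Theorems \ref{thm:introMW} and \ref{thm:introSel} omits all of these steps. An element of the intersection is represented by an integral quartic form $f$ such that $z^2=Df(x,y)$ is soluble everywhere locally. A square cannot have valuation $1$, so $f$ has a root modulo each $p\mid D$. Only about $5/8$ of the quartic forms over $\FF_p$ have a root. This reasoning is the same for every prime, including $2$ and $3$, and for every reduction type. It has two substantial inputs: classical $2$-descent, and the count of quartic forms in residue classes to a fixed modulus. Neither concerns twists, and \cite{Pat} relies on both, the second in a stronger form.

For Theorem \ref{thm:introAvg} we do use the sieve and the mass formula, in the way that \cite{BS} and \cite{Pat} do. The saving here is in checking their hypotheses. We apply a solubility criterion from \cite{BS} to scalar multiples of $f$, and this takes the place of the theory of norms and corestriction.

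\subsection{Outline}
Section \ref{sec:descent} passes from points to Selmer elements, and from Selmer elements to quartic forms. Section \ref{sec:BS} states the counting results that we quote. Theorems \ref{thm:introMW} and \ref{thm:introSel} are proved in Section \ref{sec:bounds}, and Theorem \ref{thm:introAvg} in Section \ref{sec:average}. A reader who wants only the bounds can skip \S\ref{subsec:weighted} and Section \ref{sec:average}.

\subsection{Notation and Conventions}
The letter $F$ denotes a field of characteristic $0$, with absolute Galois group $G_F$.

\subsubsection*{Twists}
For $E/F$ and $D\in F^\times$ we define $E_D$ and $\varphi_D$ as above, and put $\chi_D(\tau)=\tau(\sqrt D)/\sqrt D$ for $\tau\in G_F$. Through $\varphi_D$, the Galois module $E_D(\bar F)$ is $E(\bar F)$ with $\tau$ acting as $\chi_D(\tau)\tau$. We write $\Kum^{(D)}(F;E)\subseteq H^1(F,E[2])$ for the Kummer image of $E_D(F)/2E_D(F)$. Thus $\Sel_2(E_D/\QQ)$ consists of the classes which lie in $\Kum^{(D)}(\QQ_v;E)$ at every place $v$.

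\subsubsection*{Quartic Forms}
Let $V_R$ be the set of forms $f=ax^4+bx^3y+cx^2y^2+dxy^3+ey^4$ over a ring $R$. The group $\PGL_2(R)$ acts by $\gamma\cdot f=(\det\gamma)^{-2}f((x,y)\gamma)$, preserving
\[I=12ae-3bd+c^2,\qquad J=72ace+9bcd-27ad^2-27eb^2-2c^3\]
and the discriminant $\Delta=(4I^3-J^2)/27$. The height of a real form is $H(f)=\max\{|I|^3,J^2/4\}$. A form is \emph{soluble} over $F$ if $z^2=f(x,y)$ has a solution in $F$ with $(x,y)\neq(0,0)$. A rational form is \emph{locally soluble} if it is soluble over every $\QQ_v$.

For $E=E_{A,B}$ over $F$, put
\[V_F(E):=\{f\in V_F:I(f)=-2^4\cdot3A,\ J(f)=-2^6\cdot3^3B\}.\]
Its elements have $\Delta(f)=-2^{12}(4A^3+27B^2)$. If $F=\QQ$, they have $H(f)=2^{10}3^3H(E)$, where $H(E)$ is computed from the given pair $(A,B)$.

\section{Twists via Binary Quartic Forms}\label{sec:descent}

\subsection{From Points to Selmer Elements}
Our first lemma is known; see \cite[Lemma 6.10]{MP}, and \cite{Kra} for the underlying relation between norms and Kummer images. Here is a direct proof.

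\begin{lemma}\label{lem:MW}
Let $E/\QQ$ be an elliptic curve and let $D\neq1$ be squarefree. If $E(\QQ)[2]=0$ and $\Sel_2(E/\QQ)\cap\Sel_2(E_D/\QQ)=0$, then $\eta_{E,D}$ is an isomorphism.
\end{lemma}
\begin{proof}
Let $\sigma$ generate $\Gal(K/\QQ)$. Then $E(\QQ)$ and $\varphi_D(E_D(\QQ))$ are the subgroups of $E(K)$ on which $\sigma$ acts as $1$ and as $-1$. They meet in $E(\QQ)[2]=0$, so $\eta_{E,D}$ is injective.

Given $P\in E(K)$, choose $R\in E(\bar\QQ)$ with $2R=P+\sigma P$, and put $R'=P-R$. Then $2R\in E(\QQ)$ and $2R'=P-\sigma P\in\varphi_D(E_D(\QQ))$. For all $\tau\in G_\QQ$ we have
\[\chi_D(\tau)\tau R'-R'=\tau R-R\in E[2].\]
Indeed, the left side is $R-\tau R$ if $\chi_D(\tau)=1$, and is $\tau R+R-(P+\sigma P)$ if $\chi_D(\tau)=-1$. The two sides are the Kummer cocycles of a point of $E_D(\QQ)$ and a point of $E(\QQ)$. Their common class lies in both Selmer groups, so the cocycle is $\tau\mapsto\tau T-T$ for some $T\in E[2]$. Now $R-T\in E(\QQ)$ and $R'+T\in\varphi_D(E_D(\QQ))$, and these points add up to $P$.
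\end{proof}

\subsection{From Selmer Elements to Quartic Forms}
A \emph{$2$-covering} of $E/F$ is an $F$-morphism of curves $\pi:Z\to E$ of the form $\pi=[2]\circ\theta$, with $\theta$ an isomorphism over $\bar F$. Its class in $H^1(F,E[2])$ is that of the $E[2]$-torsor $\pi^{-1}(O)$. This class lies in the Kummer image exactly when $Z(F)\neq\emptyset$. We quote the classical description of $2$-coverings by quartic forms, which is summarised in \cite[\S2]{Fis}.

\begin{theorem}[{\cite[Lemmas 2--5]{BSD}, \cite[\S6]{CF}, \cite[\S3.1]{BS}}]\label{thm:descent}
Let $E=E_{A,B}$ be an elliptic curve over $F$.
\begin{enumerate}
\item For $f\in V_F(E)$, the curve $Z_f:z^2=f(x,y)$ is a $2$-covering of $E$ by a map $\pi=(g(x,y)/z^2,\,h(x,y)/z^3)$, where $g,h\in F[x,y]$ are covariants of $f$. The fibre $\pi^{-1}(O)$ is the locus $z=0$, that is, the set of four roots of $f$. We denote its class by $\xi_f$.
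\item If $F=\QQ$, then $f\mapsto\xi_f$ is a bijection from the locally soluble $\PGL_2(\QQ)$-orbits in $V_\QQ(E)$ to $\Sel_2(E/\QQ)$. If $A,B\in\ZZ$, each of these orbits meets $V_\ZZ$.
\item If $F=\QQ_v$, then $f\mapsto\xi_f$ is a bijection from the soluble $\PGL_2(F)$-orbits in $V_F(E)$ to $\Kum^{(1)}(F;E)$. If $v=p$ and $A,B\in\ZZ_p$, each of these orbits meets $V_{\ZZ_p}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:irred}
Suppose that $E(\QQ)[2]=0$ and $f\in V_\QQ(E)$. Then $\xi_f\neq0$ if and only if $f$ is irreducible over $\QQ$.
\end{lemma}
\begin{proof}
The torsor of roots is trivial exactly when $f$ has a linear factor. Also, $f$ has no quadratic factor, since the difference of a Galois-stable pair of roots would be a nonzero element of $E(\QQ)[2]$.
\end{proof}

The next fact is obtained in \cite[\S3.3]{Pat} by a calculation with cubic invariants. It can be seen more quickly by twisting the covering.

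\begin{lemma}\label{lem:twist}
Let $f\in V_F(E)$ and $D\in F^\times$. Then $\xi_f\in\Kum^{(D)}(F;E)$ if and only if $Df$ is soluble over $F$.
\end{lemma}
\begin{proof}
Let $Z'$ be the curve $Dz^2=f(x,y)$, and let $\varphi:Z'\to Z_f$ multiply $z$ by $\sqrt D$. The map
\[\varphi_D^{-1}\circ\pi\circ\varphi=\Bigl(\frac{g(x,y)}{Dz^2},\frac{h(x,y)}{D^2z^3}\Bigr)\]
is defined over $F$, so it makes $Z'$ a $2$-covering of $E_D$. Since $\varphi$ is the identity on the locus $z=0$ and $\varphi_D$ is the identity on $2$-torsion, the fibre over $O$ is the same torsor as before. Thus this covering has class $\xi_f$. Finally, $Z'(F)\neq\emptyset$ exactly when $Df$ is soluble.
\end{proof}

\section{Recalling the Counts of Bhargava--Shankar}\label{sec:BS}

\subsection{Counting in Residue Classes}
The curves themselves are counted by M\"obius inversion \cite[Lemma 4.3]{Bru}:
\begin{equation}\label{eq:curves}
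\#\cE(X)\sim\kappa X^{5/6},\qquad\kappa:=2^{4/3}3^{-3/2}\zeta(10)^{-1}.
\end{equation}
For forms we have the following.

\begin{theorem}[{\cite[Theorems 2.1 and 2.11]{BS}}]\label{thm:count}
Let $U\subseteq V_\ZZ$ be a $\PGL_2(\ZZ)$-invariant union of residue classes to a fixed modulus, making up a proportion $\mu$ of all the classes. The number of $\PGL_2(\ZZ)$-orbits of irreducible $f\in U$ with $H(f)\leq Y$ is
\[\Bigl(\frac{44}{135}\zeta(2)\mu+o(1)\Bigr)Y^{5/6}\qquad\text{as }Y\to\infty.\]
\end{theorem}

\subsection{Weighted Counts}\label{subsec:weighted}
The remaining results are used only in Section \ref{sec:average}. A real form with $\Delta\neq0$ has one of four \emph{types}: it has four real roots, has two real roots, is positive definite, or is negative definite. To these we attach the numbers $n=4,32,4,4$ respectively.

\begin{theorem}[{\cite[Theorems 2.1 and 2.21]{BS}}]\label{thm:sieve}
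For each prime $p$, let $\psi_p:V_{\ZZ_p}\to[0,1]$ be $\PGL_2(\ZZ_p)$-invariant and locally constant outside a closed set of measure zero. Suppose, for all large $p$, that $\psi_p(f)=1$ whenever $p^2\nmid\Delta(f)$. Then the number of $\PGL_2(\ZZ)$-orbits of irreducible $f\in V_\ZZ$ of a given type with $H(f)\leq Y$, each weighted by $\prod_p\psi_p(f)$, is
\[\Bigl(\frac{n}{135}\zeta(2)\prod_p\int_{V_{\ZZ_p}}\psi_p(f)\,df+o(1)\Bigr)Y^{5/6}.\]
\end{theorem}

For $f\in V_{\ZZ_p}$ with $\Delta(f)\neq0$, the weight $m_p(f)$ of \cite[\S3.2]{BS} is the number of cosets $\PGL_2(\ZZ_p)\gamma$ in $\PGL_2(\QQ_p)$ with $\gamma\cdot f\in V_{\ZZ_p}$. It is a positive integer, and as a function of $f$ it is locally constant and $\PGL_2(\ZZ_p)$-invariant.

\begin{theorem}[\cite{BS}]\label{thm:weights}
The following hold for forms of nonzero discriminant.
\begin{enumerate}
\item \textup{(Theorem 3.2, Lemma 2.4.)} The stabiliser of $f\in V_\QQ(E)$ in $\PGL_2(\QQ)$ is isomorphic to $E(\QQ)[2]$. The integral forms of height at most $Y$ with nontrivial stabiliser fall into $O_\epsilon(Y^{3/4+\epsilon})$ orbits under $\PGL_2(\ZZ)$.
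\item \textup{(Proposition 3.6.)} If $f\in V_\ZZ$ has trivial stabiliser, then the integral forms in its $\PGL_2(\QQ)$-orbit fall into $\prod_pm_p(f)$ orbits under $\PGL_2(\ZZ)$.
\item \textup{(Proposition 3.18.)} If $p$ is odd, $f\in V_{\ZZ_p}$ and $p^2\nmid\Delta(f)$, then $f$ is soluble over $\QQ_p$ and $m_p(f)=1$.
\item \textup{(Corollary 3.8.)} Let $\phi$ be a continuous $\PGL_2(\QQ_p)$-invariant function on $V_{\ZZ_p}$, supported on soluble forms with $\Delta\neq0$, $2^4\cdot3\mid I$ and $2^6\cdot3^3\mid J$. Then
\[\int_{V_{\ZZ_p}}\frac{\phi(f)}{m_p(f)}\,df=\frac{1-p^{-2}}{|27|_p}\int_{\ZZ_p^2}\frac{\sum_f\phi(f)}{\#E_{-I/3,-J/27}(\QQ_p)[2]}\,dI\,dJ,\]
where the sum is over the soluble forms in $V_{\ZZ_p}$ with invariants $(I,J)$, taken up to $\PGL_2(\QQ_p)$-equivalence.
\end{enumerate}
\end{theorem}

\section{Bounding the Exceptional Curves}\label{sec:bounds}

\subsection{Roots Modulo \texorpdfstring{$p$}{p}}
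We say that $f\in V_{\ZZ_p}$ \emph{has a root modulo $p$} if its reduction vanishes at some point of $\PP^1(\FF_p)$. The reduction is allowed to be the zero form.

\begin{lemma}\label{lem:root}
Let $D$ be squarefree and let $p\mid D$. If $f\in V_{\ZZ_p}$ and $Df$ is soluble over $\QQ_p$, then $f$ has a root modulo $p$.
\end{lemma}
\begin{proof}
Scale a solution of $z^2=Df(x,y)$ so that $x,y\in\ZZ_p$ are not both divisible by $p$. If $f(x,y)$ were a unit, then $z^2$ would have valuation $1$.
\end{proof}

The following elementary count is also recorded in \cite[\S2.2]{BCF}.

\begin{lemma}\label{lem:density}
The proportion $r_p$ of forms in $V_{\FF_p}$ which vanish somewhere on $\PP^1(\FF_p)$ satisfies
\[r_p=\frac58+\frac5{8p}-\frac{3p^2-3p+2}{8p^4}<\frac58\Bigl(1+\frac1p\Bigr).\]
\end{lemma}
\begin{proof}
A form with no root is a nonzero scalar times a monic form. The monic form is either one of the $(p^4-p^2)/4$ irreducible quartics, or a product of two of the $q=(p^2-p)/2$ irreducible quadratics, possibly equal. Hence
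\[1-r_p=\frac{p-1}{p^5}\Bigl(\frac{p^4-p^2}4+\frac{q(q+1)}2\Bigr)=\frac{3p^4-5p^3+3p^2-3p+2}{8p^4}.\qedhere\]
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{theorem}[Theorems \ref{thm:introMW} and \ref{thm:introSel}]\label{thm:bounds}
Let $D\neq1$ be squarefree. Call $E\in\cE$ \emph{exceptional} if $\eta_{E,D}$ is not an isomorphism or $\Sel_2(E/\QQ)\cap\Sel_2(E_D/\QQ)\neq0$. Then
\[\limsup_{X\to\infty}\frac{\#\{E\in\cE(X):E\text{ is exceptional}\}}{\#\cE(X)}\leq C\rho(D),\qquad C:=\frac{44\,\zeta(2)\,(2^{10}3^3)^{5/6}}{135\,\kappa}.\]
\end{theorem}
\begin{proof}
If $E_{A,B}\in\cE(X)$ has a rational point of order $2$, then $x^3+Ax+B$ has an integer root of size $O(X^{1/6})$. This root and $A=O(X^{1/3})$ determine $B$. There are thus $O(X^{1/2})$ such curves, and by \eqref{eq:curves} we may ignore them.

Let $E\in\cE(X)$ be exceptional with $E(\QQ)[2]=0$. By Lemma \ref{lem:MW}, the two Selmer groups share a nonzero class. By Theorem \ref{thm:descent}(2), this class is $\xi_f$ for an integral form $f\in V_\QQ(E)$, whose height is at most $2^{10}3^3X$. The form $f$ is irreducible by Lemma \ref{lem:irred}, and $Df$ is locally soluble by Lemma \ref{lem:twist}. Lemma \ref{lem:root} then puts $f$ in
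\[U:=\{f\in V_\ZZ:f\text{ has a root modulo every prime }p\mid D\}.\]
The invariants of $f$ determine $E$, so distinct curves give distinct $\PGL_2(\ZZ)$-orbits.

The set $U$ is $\PGL_2(\ZZ)$-invariant and is a union of residue classes modulo $D$. Its density is $\prod_{p\mid D}r_p\leq\rho(D)$, by the Chinese remainder theorem and Lemma \ref{lem:density}. By Theorem \ref{thm:count}, the number of our curves is at most
\[\Bigl(\frac{44}{135}\zeta(2)\rho(D)+o(1)\Bigr)(2^{10}3^3X)^{5/6}.\]
Divide by \eqref{eq:curves} and let $X\to\infty$ with $D$ fixed.
\end{proof}

\section{The Exact Average}\label{sec:average}
Fix a nonempty finite set $S$ of squarefree integers. We define the local densities and state the result, and then treat the finite and infinite places in turn.

\begin{definition}\label{def:delta}
Let $\cE_p=\ZZ_p^2\setminus(p^4\ZZ_p\times p^6\ZZ_p)$ and $\cE_\infty=\{(A,B)\in\RR^2:4|A|^3\leq1,\ 27B^2\leq1\}$, in each case with the locus $4A^3+27B^2=0$ removed. We define $\delta_{S,v}$ to be the mean over $\cE_v$, for Haar measure, of
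\[\lambda_v(A,B):=\frac{\#\bigcap_{D\in S}\Kum^{(D)}(\QQ_v;E_{A,B})}{\#E_{A,B}(\QQ_v)[2]}.\]
\end{definition}

The densities in \cite[\S\S5.3, 6.3]{Pat} are defined when $S$ represents a subgroup of $\QQ^\times/\QQ^{\times2}$, and in that case they are these same means.

\begin{theorem}[Theorem \ref{thm:introAvg}]\label{thm:average}
The product $\prod_v\delta_{S,v}$ converges to a positive number, and
\[\sum_{E\in\cE(X)}\Bigl(\#\bigcap_{D\in S}\Sel_2(E_D/\QQ)-1\Bigr)\sim2\,\#\cE(X)\prod_v\delta_{S,v}.\]
\end{theorem}

Choose $t\in S$; if $1\in S$ one may take $t=1$. For $E=E_{A,B}$ put $E'=E_{t^2A,t^3B}$. The map $(x,y)\mapsto(tx,ty)$ is an isomorphism $E_D\to E'_{tD}$, and its effect on $2$-torsion does not depend on $D$. Call a form $f$ \emph{$S$-soluble} over $F$ if $tDf$ is soluble over $F$ for all $D\in S$. Taking $D=t$ shows that $f$ is then soluble. Theorem \ref{thm:descent} and Lemma \ref{lem:twist}, applied to $E'$, give bijections
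\begin{align}
\bigcap_{D\in S}\Kum^{(D)}(\QQ_v;E)&\longleftrightarrow\{\text{$S$-soluble $\PGL_2(\QQ_v)$-orbits in }V_{\QQ_v}(E')\},\label{eq:local}\\
\bigcap_{D\in S}\Sel_2(E_D/\QQ)&\longleftrightarrow\{\text{$\PGL_2(\QQ)$-orbits in $V_\QQ(E')$, $S$-soluble over all $\QQ_v$}\}.\label{eq:global}
\end{align}

\subsection{The Finite Places}
Let $\phi_p$ be the indicator function of the set of $f\in V_{\ZZ_p}$ which are $S$-soluble over $\QQ_p$ and satisfy
\begin{equation}\label{eq:IJ}
(I(f),J(f))=(-2^4\cdot3\,t^2A,\,-2^6\cdot3^3\,t^3B)\quad\text{for some }(A,B)\in\cE_p.
\end{equation}
Put $\psi_p=\phi_p/m_p$, with the value $0$ where $\Delta=0$, and put $M=6\prod_{D\in S}D$.

\begin{lemma}\label{lem:acceptable}
The functions $\phi_p$ and $\psi_p$ are locally constant on the set $\Delta\neq0$. If $p\nmid M$ and $p^2\nmid\Delta(f)$, then $\phi_p(f)=\psi_p(f)=1$.
\end{lemma}
\begin{proof}
On the set $\Delta\neq0$, condition \eqref{eq:IJ} is a congruence condition. Solubility is a closed condition, because the primitive pairs $(x,y)\in\ZZ_p^2$ form a compact set. It is also open: a smooth curve $Z_f$ with a $\QQ_p$-point has one with $z\neq0$, and the nonzero squares are open in $\QQ_p$. This proves the first claim.

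Let $p\nmid M$ and $p^2\nmid\Delta(f)$. The pair $(A,B)$ solving \eqref{eq:IJ} lies in $\ZZ_p^2$, and it lies in $\cE_p$ because $p^{12}\nmid\Delta(f)$. For $D\in S$, the discriminant $\Delta(tDf)=(tD)^6\Delta(f)$ is not divisible by $p^2$. So Theorem \ref{thm:weights}(3) shows that every $tDf$ is soluble and that $m_p(f)=1$.
\end{proof}

\begin{lemma}\label{lem:mass}
For every prime $p$ we have $\delta_{S,p}\geq1/4$ and
\[\int_{V_{\ZZ_p}}\psi_p(f)\,df=|2^{10}\cdot3\,t^5|_p\,(1-p^{-2})(1-p^{-10})\,\delta_{S,p}.\]
If $p\nmid M$, then $1-3p^{-2}\leq\delta_{S,p}\leq1$.
\end{lemma}
\begin{proof}
The first claim holds because $\lambda_p\geq1/4$. For the formula, apply Theorem \ref{thm:weights}(4) to $\phi_p$ times the indicator function of $p^k\nmid\Delta$, and let $k\to\infty$ by monotone convergence. By \eqref{eq:local} and Theorem \ref{thm:descent}(3), the integrand on the right becomes $\lambda_p(A,B)$ at the points \eqref{eq:IJ}, and $0$ elsewhere. It remains to note that $dI\,dJ=|2^{10}3^4t^5|_p\,dA\,dB$ and that $\cE_p$ has measure $1-p^{-10}$.

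Let $p\nmid M$. As $p$ is odd, $\Kum^{(t)}(\QQ_p;E)$ has order $\#E(\QQ_p)[2]$, so $\lambda_p\leq1$. Suppose that $p^2\nmid4A^3+27B^2$. Every soluble orbit in $V_{\QQ_p}(E')$ contains an integral form, and this form is $S$-soluble by Lemma \ref{lem:acceptable}. Hence $\lambda_p(A,B)=1$. Finally, the pairs with $p^2\mid4A^3+27B^2$ have measure at most $3p^{-2}$: either $p$ divides both $A$ and $B$, or $A$ is a unit and leaves at most two choices for $B$ modulo $p^2$.
\end{proof}

\subsection{The Real Place}

\begin{lemma}\label{lem:real}
The density $\delta_{S,\infty}$ is $1/2$ if all elements of $S$ have the same sign, and is $9/20$ otherwise. Whether a real form is $S$-soluble depends only on its type, and the numbers $n$ attached to the $S$-soluble types add up to $80\,\delta_{S,\infty}$.
\end{lemma}
\begin{proof}
A form with a real root is $S$-soluble, and a negative definite form is not. A positive definite form is $S$-soluble exactly when all the signs in $S$ agree. So the numbers $n$ add up to $40$ if the signs agree, and to $36$ if not.

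The real orbits are listed in \cite[\S2.1]{BS}. If $4A^3+27B^2>0$, then $\#E(\RR)[2]=2$ and $V_\RR(E')$ is one orbit, of forms with two real roots. So $\lambda_\infty=1/2$ by \eqref{eq:local}. If $4A^3+27B^2<0$, then $\#E(\RR)[2]=4$ and there is one orbit of each of the other three types. So $\lambda_\infty$ is $1/2$ if the signs agree, and $1/4$ if not. The second region makes up a fraction $\frac14\int_0^12u^{3/2}\,du=\frac15$ of $\cE_\infty$. This gives the stated values of $\delta_{S,\infty}$.
\end{proof}

\subsection{Proof of the Average Formula}

\begin{proof}[Proof of Theorem \ref{thm:average}]
The product converges to a positive number by Lemmas \ref{lem:mass} and \ref{lem:real}.

Put $Y=2^{10}3^3t^6X$. By Theorem \ref{thm:descent}(2), every orbit in \eqref{eq:global} meets $V_\ZZ$. So the sum in the theorem counts the $\PGL_2(\QQ)$-classes of forms $f\in V_\ZZ$ which have $H(f)\leq Y$ and $\xi_f\neq0$, are $S$-soluble over $\RR$, and satisfy $\phi_p(f)=1$ for all $p$. By Theorem \ref{thm:weights}(1), forms with nontrivial stabiliser contribute $o(X^{5/6})$, both to this count and to the weighted count below. For the other forms, $\xi_f\neq0$ means that $f$ is irreducible, by Lemma \ref{lem:irred}. By Theorem \ref{thm:weights}(2), we may count their classes by counting $\PGL_2(\ZZ)$-orbits with weight $\prod_p\psi_p(f)$.

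Lemma \ref{lem:acceptable} allows us to apply Theorem \ref{thm:sieve}. With Lemmas \ref{lem:mass} and \ref{lem:real} and the product formula, it shows that the sum is asymptotic to
\[\frac{80\,\delta_{S,\infty}}{135}\,\zeta(2)\,(2^{10}3^3t^6X)^{5/6}\cdot\frac{\prod_p\delta_{S,p}}{2^{10}\cdot3\,|t|^5\,\zeta(2)\zeta(10)}=\frac{2^{7/3}3^{-3/2}}{\zeta(10)}\,X^{5/6}\prod_v\delta_{S,v}.\]
The constant on the right is $2\kappa$, so \eqref{eq:curves} finishes the proof.
\end{proof}

\begin{rem}
Take $S=\{1,D\}$ and $t=1$, and let $p\geq5$ divide $D$. Lemma \ref{lem:root} gives $\int\psi_p\leq r_p$. Conversely, a form with $p\nmid\Delta(f)$ and a root modulo $p$ has a root over $\QQ_p$ by Hensel's lemma, and so has $\psi_p(f)=1$. Hence $\delta_{S,p}=5/8+O(1/p)$ by Lemma \ref{lem:mass}. The product of the other densities lies between two positive absolute constants. The average number of nonzero elements of the intersection is therefore $(5/8+o(1))^{\omega(D)}$ as $\omega(D)\to\infty$, so this average cannot yield a base smaller than $5/8$.

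The closed expression for this local factor in \cite[\S6]{Pat} tends to $23/24$ instead. This appears to be an arithmetic slip. The densities tabulated there for norm index $2$ and $4$ tend to $1/2$ and $1/6$, and these give $\frac13+\frac12\cdot\frac12+\frac14\cdot\frac16=\frac58$, in agreement with our value.
\end{rem}

\end{document}
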